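\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sq}{/\!\!/}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\Gerbe}{\mathsf{Gerbe}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title{Flat 2-group bundles via the total space}
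\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans, Cliff, Murray, Nakade and Phillips proved that lifting a flat $G$-bundle $P$ on a differentiable stack along a categorical central extension of $G$ is equivalent to trivializing a 2-gerbe. We give a short proof. When the 2-gerbe is presented on the total space of $P$, lifts and trivializations are the same data, and the two bicategories are isomorphic. The same argument describes flat string structures in one step.
\end{abstract}

\maketitle

\section{Introduction}

Forgetting the topology on Schommer-Pries's string group \cite{SP} leaves a categorical central extension
\[
1\to \pt\sq U(1)^\delta\to \String_n^\delta\to \Spin_n^\delta\to 1,
\]
where $\delta$ indicates the discrete topology. Its associator is a 3-cocycle $\CS^\delta$ on $\Spin_n^\delta$.

\begin{defn}[{\cite[Definition 1.1]{BCMNP}}]
Let $V$ be a flat vector bundle on a Lie groupoid $X$. A \emph{flat string structure} on $V$ is a $\String_n^\delta$-bundle on $X$ with an isomorphism from its underlying $\rmO_n^\delta$-bundle to the frame bundle of $V$.
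\end{defn}

Waldorf \cite{W13} instead defines string structures as trivializations of the Chern--Simons 2-gerbe. Berwick-Evans, Cliff, Murray, Nakade and Phillips showed that the flat versions of these notions agree \cite[Theorem 1.2]{BCMNP}.

\begin{thm}[Theorem~\ref{thm:string}]\label{intro:string}
Flat string structures on $V$ and trivializations of the flat Chern--Simons 2-gerbe $\CS_V\to X$ form equivalent bicategories.
\end{thm}

They deduce this from their main theorem \cite[Theorems 1.4 and 4.22]{BCMNP}, which treats any discrete categorical central extension. Fix a group $G$, an abelian group $A$ with trivial $G$-action, and a normalized 3-cocycle $\alpha\colon G^3\to A$. Let $\cG$ be the skeletal 2-group with objects $G$, automorphism groups $A$ and associator $\alpha$. Pulling $\alpha$ back along a cocycle for a $G$-bundle $P$ gives a flat 2-gerbe $\lambda_{P,\alpha}$.

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
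The bicategory of flat $\cG$-bundles on $X$ lifting $P$ is canonically equivalent to the bicategory of trivializations of $\lambda_{P,\alpha}$. Any one lift determines an equivalence of both with the bicategory of flat $A$-gerbes on $X$.
\end{thm}

The purpose of this note is to give a simpler proof of both theorems. They come from a single statement, in which the equivalence is an isomorphism.

\begin{thm}[Theorem~\ref{thm:iso}]\label{intro:iso}
Let $G\to L$ be a homomorphism of discrete groups, let $P$ be an $L$-bundle on $X$, and let $\lambda_P$ be the pullback of $\alpha$ to the quotient groupoid $P\sq G$. The bicategory of flat $\cG$-bundles lifting $P$ is isomorphic to the bicategory of sections of $P\sq G\to X$ equipped with a trivialization of the pullback of $\lambda_P$.
\end{thm}

\subsection{Lifts from the total space}
The idea is visible on a manifold $M$ with $L=G$. A lift of $P$ consists of a \v Cech cocycle $\rho_{ij}$, a cochain $\gamma$ with $d\gamma=\rho^*\alpha$, and an isomorphism from the bundle glued from $\rho$ to $P$. This isomorphism is a family of local sections $s_i$ of $P$ with $s_j=s_i\rho_{ij}$. It therefore exhibits the open cover as a refinement of the cover $P\to M$, and it makes $\rho$ \emph{equal} to the pullback of the difference map $P\times_MP\to G$. So $\rho^*\alpha$ equals the pullback of one fixed cocycle $\lambda_P$, and $\gamma$ is already a trivialization of $\lambda_P$ over a refinement. Morphisms can be reread in the same way, and no cochain has to be modified.

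\subsection{Earlier work on lifting problems}
The proof in \cite{BCMNP} first lifts gauge transformations from $G$-bundles to $\cG$-bundles by a computation with associators and counits (Lemma~4.18 there). It uses this to identify the homotopy fiber over a fixed cover (Proposition~4.21), and then commutes homotopy fibers with stackification. String structures need a separate treatment of spin structures (Proposition~5.21). Theorem~\ref{intro:iso} uses none of these steps. To pass to other presentations of $\lambda_{P,\alpha}$, and to obtain the statement about gerbes, we use the textbook prism identity once; it is all that remains of the path-lifting computation. We take the definitions from \cite{BCMNP}, but none of the results.

Presenting an obstruction on the total space is an old idea. It underlies Murray's lifting gerbe \cite{Murray} and the Chern--Simons 2-gerbe of \cite{CJMSW,W13}. The closest result of this kind is that of Nikolaus and Waldorf \cite[Theorem A]{NW}, who refine Breen's exact sequence \cite{Breen} to an equivalence between lifts and trivializations for strict Lie 2-groups over manifolds. Their proof uses descent for bundle gerbes and a reduction theorem; versions with connections are in \cite{TD,W26}. The property of the total space that we use is also classical. It is the lifting property of a covering of groupoids \cite{Brown}, or of a saturated anafunctor \cite{Makkai}, and a similar replacement by a fibration appears for orientations in \cite[Remark 5.10]{BCMNP}. Our observation is that this property alone identifies the two bicategories.

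In an $\infty$-topos, the analogous statement follows from a fiber sequence $B\cG\to BG\to B^3A$ \cite{NSS}. That argument does not apply directly here, because the bicategories of \cite{BCMNP} can differ from mapping spaces of higher stacks; see Remark~\ref{rmk:stacks}.

\subsection{Outline and conventions}
Section~\ref{sec:review} recalls the definitions, in a notation that covers bundles, gerbes and trivializations at once. Theorems~\ref{intro:iso} and~\ref{intro:main} are proved in \S\ref{sec:proof}, and Theorem~\ref{intro:string} in \S\ref{sec:string}. Appendix~\ref{sec:app} checks that the definitions give bicategories.

The group $A$ is written additively, and the Lie groupoid $X$ is fixed. Manifolds may have uncountably many components. Functors and natural transformations of Lie groupoids are smooth, and functors of bicategories are pseudofunctors.

\section{Review of bundles and 2-gerbes on Lie groupoids}\label{sec:review}

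\subsection{Background: essential equivalences and ordinary bundles}
A functor $f\colon Y\to X$ is an \emph{essential equivalence} if the map $X_1\times_{X_0}Y_0\to X_0$ taking an arrow $f(y)\to x$ to $x$ is a surjective submersion, and $Y_1$ is the pullback of $X_1\to X_0\times X_0$ along $f\times f$. For a discrete group $L$, an \emph{$L$-bundle} on $X$ is a right principal $L$-bundle $P\to X_0$ with a commuting left action of $X$. These form a groupoid $\Bun_L(X)$. We use the following standard facts; see \cite[Chapter 5]{MM} and \cite[\S3]{Lerman}.
\begin{enumerate}
\item[(E1)] Essential equivalences are closed under composition and natural isomorphism. If $f$ and $fg$ are essential equivalences, so is $g$.
\item[(E2)] The weak fiber product of a functor $Y\to K$ and an essential equivalence $K'\to K$ is a Lie groupoid, and its projection to $Y$ is an essential equivalence.
\item[(E3)] If $c$ is an essential equivalence, every natural transformation $cu_1\Rightarrow cu_2$ equals $ct$ for a unique $t\colon u_1\Rightarrow u_2$.
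\item[(E4)] Pullback along an essential equivalence is an equivalence on $L$-bundles.
\end{enumerate}

Let $f\colon Y\to X$ be an essential equivalence and $\rho\colon Y\to\pt\sq L$ a functor. A \emph{$\rho$-section} of $P$ is a smooth map $s\colon Y_0\to P$ over $f$ such that
\begin{equation}\label{eq:section}
f(\phi)\cdot s(y)=s(y')\cdot\rho(\phi)\qquad\text{for all }\phi\colon y\to y'.
\end{equation}
This is the same as an isomorphism to $f^*P$ from the bundle $Y_0\times L$ on which $Y$ acts through $\rho$. By (E4), the latter descends to a bundle $P_{f,\rho}$ on $X$ with a $\rho$-section $e$, and $j\mapsto je$ is a bijection
\begin{equation}\label{eq:glue}
\{\text{isomorphisms }j\colon P_{f,\rho}\to P\}\ \cong\ \{\rho\text{-sections of }P\}.
\end{equation}
This is the usual gluing of a bundle from a cocycle. A \emph{presentation} of $P$ is a pair $(f,\rho)$ with a $\rho$-section of $P$.

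\subsection{Cochains as functors}
For a Lie groupoid $K$, let $C^n(K)$ be the group of locally constant $A$-valued functions on composable $n$-tuples of arrows that are \emph{normalized}, meaning that they vanish when an entry is an identity. The differential is the usual one, so that $d\eta(\phi,\psi)=\eta(\psi)-\eta(\phi\psi)+\eta(\phi)$. Let $t\colon u_1\Rightarrow u_2$ be a natural transformation of functors $Y\to K$. For $\beta\in C^2(K)$, $\kappa\in C^3(K)$ and arrows $y\xrightarrow{\psi}y'\xrightarrow{\phi}y''$, put
\begin{align*}
\beta_t(\psi)&=\beta(t_{y'},u_1\psi)-\beta(u_2\psi,t_y),\\
\kappa_t(\phi,\psi)&=-\kappa(t_{y''},u_1\phi,u_1\psi)+\kappa(u_2\phi,t_{y'},u_1\psi)-\kappa(u_2\phi,u_2\psi,t_y).
\end{align*}

A cocycle $\kappa\in C^3(K)$ determines a bicategory $K^\kappa$. Its objects and 1-cells are the objects and arrows of $K$. The 2-cells from an arrow to itself are the elements of $A$, and there are none between distinct arrows. Both compositions of 2-cells are addition, the unitors are zero, and the associator is $\kappa$. For example, $(\pt\sq G)^\alpha=\pt\sq\cG$.

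Let $\Fun(Y,K^\kappa)$ be the bicategory of strictly unital functors, transformations and modifications \cite[Chapter 4]{JY} whose components in $K$ are smooth and whose components in $A$ are locally constant. Written additively, their axioms read as follows.
\begin{itemize}
\item An object $F=(u,\gamma)$ is a functor $u\colon Y\to K$ and $\gamma\in C^2(Y)$ with $d\gamma=u^*\kappa$.
\item A 1-morphism $\theta=(t,\eta)\colon(u_1,\gamma_1)\to(u_2,\gamma_2)$ is a natural transformation $t\colon u_1\Rightarrow u_2$ and $\eta\in C^1(Y)$ with $d\eta=\gamma_1+\kappa_t-\gamma_2$.
\item A 2-morphism $(t,\eta)\Rightarrow(t',\eta')$ requires $t=t'$, and is $\omega\in C^0(Y)$ with $\omega(y')-\omega(y)=\eta'(\psi)-\eta(\psi)$ for all $\psi\colon y\to y'$.
\end{itemize}
Here $\gamma(\phi,\psi)$ is a 2-cell $u(\phi\psi)\Rightarrow u\phi\circ u\psi$, and $\eta(\psi)$ is a 2-cell $u_2\psi\circ t_y\Rightarrow t_{y'}\circ u_1\psi$. We write $Fg$, $\theta g$, $\omega g$ for precomposition with $g\colon Z\to Y$. A natural transformation $\sigma\colon g\Rightarrow g'$ gives the whiskered 1-morphism $F\sigma=(u\sigma,\gamma_\sigma)\colon Fg\to Fg'$.

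\subsection{Bundles, gerbes and trivializations}
The global objects are obtained by letting each cell be defined on a refinement.

\begin{defn}\label{defn:sec}
Let $q\colon K\to X$ be a functor and $\kappa\in C^3(K)$ a cocycle. The cells of $\Sec(K,\kappa)$ are as follows.

\textbf{Objects:} a Lie groupoid $Y$ and an object $F=(u,\gamma)$ of $\Fun(Y,K^\kappa)$ such that $qu\colon Y\to X$ is an essential equivalence.

\textbf{1-morphisms} $F_1\to F_2$\textbf{:} triples $(g_1,g_2,\theta)$, where $g_i\colon Z\to Y_i$ are essential equivalences and $\theta\colon F_1g_1\to F_2g_2$ is a 1-morphism of $\Fun(Z,K^\kappa)$.

\textbf{2-morphisms} $(g_1,g_2,\theta)\Rightarrow(g_1',g_2',\theta')$\textbf{:} classes of tuples $(k,k',\sigma_1,\sigma_2,\omega)$, where $k\colon W\to Z$ and $k'\colon W\to Z'$ are essential equivalences, $\sigma_i\colon g_ik\Rightarrow g_i'k'$, and
\[
\omega\colon F_2\sigma_2\circ\theta k\Rightarrow\theta'k'\circ F_1\sigma_1\quad\text{in }\Fun(W,K^\kappa).
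\]
Two tuples are identified if they agree on a common refinement. That is, there are essential equivalences $r\colon U\to W$, $\bar r\colon U\to\bar W$ and natural transformations $kr\Rightarrow\bar k\bar r$, $k'r\Rightarrow\bar k'\bar r$, pasting with which carries $(\sigma_1r,\sigma_2r,\omega r)$ to $(\bar\sigma_1\bar r,\bar\sigma_2\bar r,\bar\omega\bar r)$.

Cells are composed by passing to a common refinement and pasting. In particular, $(g_1,g_2,\theta)$ followed by $(g_2',g_3,\theta')$ is
\begin{equation}\label{eq:comp}
\bigl(g_1p,\ g_3p',\ \theta'p'\circ(F_2\sigma\circ\theta p)\bigr),
\end{equation}
where $p$, $p'$ and $\sigma\colon g_2p\Rightarrow g_2'p'$ are the structure maps of the weak fiber product $Z\times_{Y_2}Z'$.
\end{defn}

\begin{prop}\label{prop:bicat}
$\Sec(K,\kappa)$ is a bicategory in which every 1-morphism is an equivalence.
\end{prop}

This is an instance of Pronk's calculus of fractions; see Appendix~\ref{sec:app}. The bicategories in Theorem~\ref{intro:main} come from the following special cases.

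\begin{ex}\label{ex:bun}
Take $K=X\times\pt\sq G$, with the cocycle $\alpha$ pulled back from the second factor. Objects are triples $(f,\rho,\gamma)$, with $f\colon Y\to X$ an essential equivalence, $\rho\colon Y\to\pt\sq G$ and $d\gamma=\rho^*\alpha$. In a 1-morphism, $t$ is a pair $(\tau,h)$ with $\tau\colon f_1g_1\Rightarrow f_2g_2$ and $h\colon\rho_1g_1\Rightarrow\rho_2g_2$. In a 2-morphism, the existence of $\omega$ forces $f_2\sigma_2\circ\tau k=\tau'k'\circ f_1\sigma_1$. These are exactly the cells of \cite[Notation 4.12]{BCMNP}, so
\[
\Bun_\cG(X)=\Sec(X\times\pt\sq G,\alpha),\qquad \Gerbe_A(X)=\Sec(X,0),
\]
the second being the case $G=1$.
\end{ex}

\begin{ex}\label{ex:triv}
A \emph{flat 2-gerbe} on $X$ is an essential equivalence $q\colon K\to X$ with a 3-cocycle $\lambda$ on $K$. A presentation $(f,\rho)$ of a $G$-bundle $P$ gives the 2-gerbe $\lambda_{P,\alpha}=(f,\rho^*\alpha)$.

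As in \cite[Appendix B]{BCMNP}, a \emph{trivialization} of $(q,\lambda)$ is an essential equivalence $u\colon Y\to K$ and a cochain $\gamma$ with $d\gamma=u^*\lambda$. Two trivializations are compared over a common refinement $(g_1,g_2,t\colon u_1g_1\Rightarrow u_2g_2)$, where the two pullbacks of $\lambda$ are identified by $\lambda_t$ (written $\tau^*_\lambda$ there). A 1-morphism is thus a cochain $\eta$ on such a refinement with $d\eta=g_1^*\gamma_1+\lambda_t-g_2^*\gamma_2$, and a 2-morphism is a 0-cochain on a further refinement. In \cite{BCMNP} these higher cells are specified by analogy, and Definition~\ref{defn:sec} writes them out:
\[
\Triv(q,\lambda)=\Sec(K,\lambda).
\]
\end{ex}

\begin{rmk}
Trivializations are not required to be normalized in \cite{BCMNP}, but the normalized ones form an equivalent full sub-bicategory. Indeed, if $d\gamma$ is normalized, then $d\gamma(\phi,\id,\psi)=0$ gives $\gamma(\phi,\id)=\gamma(\id,\psi)$, so $\gamma-d\eta$ is normalized for $\eta(\phi)=\gamma(\phi,\id)$. Moreover, any 1-cochain $\eta$ with normalized coboundary has $\eta(\id)=d\eta(\id,\id)=0$.
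\end{rmk}

Finally we recall what a lift is. Fix a homomorphism $G\to L$ and suppress it from the notation, so that $G$ acts on every $L$-bundle. The forgetful functor $\pi\colon\Bun_\cG(X)\to\Bun_L(X)$ discards the $A$-valued cochains and glues. It takes $(f,\rho,\gamma)$ to $P_{f,\rho}$. It takes a 1-morphism as in Example~\ref{ex:bun} to the unique isomorphism $m$ with
\begin{equation}\label{eq:pi}
m\bigl(\tau_z\cdot e_1(g_1z)\bigr)=e_2(g_2z)\cdot h_z\qquad\text{for all }z\in Z_0.
\end{equation}
Both $\tau\cdot e_1g_1$ and $e_2g_2\cdot h$ are $\rho_1g_1$-sections over $f_2g_2$, so $m$ exists and is unique by (E4).

\begin{defn}
The bicategory $\Bun_\cG(X)_P$ of \emph{lifts} of an $L$-bundle $P$ is the homotopy fiber of $\pi$ at $P$. Its objects are pairs $(F,j\colon\pi F\to P)$. Its 1-morphisms are the 1-morphisms $F_1\to F_2$ whose image $m$ satisfies $j_2m=j_1$. Its 2-morphisms are all 2-morphisms between these, since $\Bun_L(X)$ is an ordinary groupoid.
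\end{defn}

\section{Lifts as trivializations}\label{sec:proof}

\subsection{Changing the target}
A \emph{map} $C=(c,\beta)\colon(K',\kappa')\to(K,\kappa)$ is a functor $c\colon K'\to K$ commuting with the projections to $X$, and a cochain $\beta\in C^2(K')$ with $d\beta=c^*\kappa-\kappa'$. In other words, it is a functor $(K')^{\kappa'}\to K^\kappa$ that is the identity on each copy of $A$. Postcomposition with $C$ commutes with refinement and pasting, so it defines a functor $C_*\colon\Sec(K',\kappa')\to\Sec(K,\kappa)$. This leaves all refinements unchanged and acts by
\begin{gather*}
(u,\gamma)\mapsto(cu,\gamma+u^*\beta),\qquad (t,\eta)\mapsto(ct,\eta+\beta_t),\\
\omega\mapsto\omega+\beta(t'k',u_1\sigma_1)-\beta(u_2\sigma_2,tk).
\end{gather*}
When $\beta=0$ it changes no cochain.

\begin{lem}\label{lem:faithful}
Suppose $c$ is faithful. A 1-morphism $(g_1,g_2,(t,\eta))\colon C_*F_1\to C_*F_2$ comes from a 1-morphism $F_1\to F_2$ if and only if $t=c\tilde t$ for some $\tilde t\colon u_1g_1\Rightarrow u_2g_2$, and it then comes from exactly one. The functor $C_*$ is bijective on the 2-morphisms between any two parallel 1-morphisms.
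\end{lem}

\begin{proof}
Parallel arrows of $K'$ are equal if and only if their images are. Hence $\tilde t$ is unique, and $C$ is bijective on the 2-cells between any two parallel 1-cells: both sets are $A$, or both are empty. The data $\eta$ and $\omega$ are families of such 2-cells, so they lift uniquely once $t$ does. The lifts differ from $\eta$ and $\omega$ by values of $\beta$, so they are locally constant. The conditions on $\eta$ and $\omega$, including the one in the identification of tuples, are equations between 2-cells. They therefore hold for the lifts if and only if they hold after applying $C$.
\end{proof}

\subsection{The total space}
Let $G\to L$ be a homomorphism and $P$ an $L$-bundle on $X$.

\begin{defn}\label{defn:total}
The Lie groupoid $P\sq G$ has $P$ as its manifold of objects. An arrow $p\to p'$ is a pair $(\xi,h)\in X_1\times G$ with
\begin{equation}\label{eq:arrow}
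\xi\cdot p=p'\cdot h,
\end{equation}
so the manifold of arrows is $(X_1\times_{X_0}P)\times G$. Composition is componentwise. The two components give a faithful functor
\[
c=(q,\rho_P)\colon P\sq G\to X\times\pt\sq G,
\]
and we put $\lambda_P=\rho_P^*\alpha$.
\end{defn}

\begin{thm}\label{thm:iso}
The functor $(c,0)_*$ lifts to an isomorphism of bicategories
\[
\Sec(P\sq G,\lambda_P)\ \xrightarrow{\ \cong\ }\ \Bun_\cG(X)_P.
\]
\end{thm}

\begin{proof}
\emph{Objects.} Fix an essential equivalence $f\colon Y\to X$ and $\rho\colon Y\to\pt\sq G$. A functor $u\colon Y\to P\sq G$ with $cu=(f,\rho)$ is the same as a smooth map $s\colon Y_0\to P$ over $f$ such that $(f\phi,\rho\phi)$ is an arrow $s(y)\to s(y')$ for each $\phi\colon y\to y'$. By \eqref{eq:arrow}, this condition is \eqref{eq:section}. By \eqref{eq:glue}, such functors $u$ therefore correspond bijectively to isomorphisms $j\colon P_{f,\rho}\to P$, through $s=je$. Since $u^*\lambda_P=\rho^*\alpha$, the assignment
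\[
(u,\gamma)\longmapsto\bigl((qu,\rho_Pu,\gamma),\,j\bigr)
\]
is a bijection on objects.

\emph{1-morphisms.} Take two objects $(u_i,\gamma_i)$, with $s_i=j_ie_i$ as above. Consider a 1-morphism $(g_1,g_2,((\tau,h),\eta))$ between their images in $\Bun_\cG(X)$, and let $m$ be its image under $\pi$. By (E4), $j_1=j_2m$ if and only if these maps agree at the points $\tau_z\cdot e_1(g_1z)$. By \eqref{eq:pi}, this means
\[
\tau_z\cdot s_1(g_1z)=s_2(g_2z)\cdot h_z\qquad\text{for all }z\in Z_0,
\]
which says that each $(\tau_z,h_z)$ is an arrow $u_1g_1z\to u_2g_2z$ of $P\sq G$. These arrows are then smooth in $z$, and they are natural because $c$ is faithful. So the 1-morphism belongs to $\Bun_\cG(X)_P$ if and only if $(\tau,h)=c\tilde t$ for some $\tilde t\colon u_1g_1\Rightarrow u_2g_2$. By Lemma~\ref{lem:faithful}, $(c,0)_*$ lifts to $\Bun_\cG(X)_P$, and the lift is bijective on 1-morphisms.

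\emph{2-morphisms.} The homotopy fiber puts no condition on these, so Lemma~\ref{lem:faithful} gives the bijection.
\end{proof}

\subsection{Other presentations, and gerbes}
For $L=G$, Theorem~\ref{thm:iso} is the first assertion of Theorem~\ref{intro:main} for one presentation of $P$. The rest follows because isomorphic 2-gerbes have equivalent bicategories of trivializations.

To see this we need the prism identity; compare \cite[Theorem 2.10]{Hatcher}. For a 3-cocycle $\kappa$ and $t\colon u_1\Rightarrow u_2$, it says
\begin{equation}\label{eq:prism}
d\kappa_t=u_2^*\kappa-u_1^*\kappa .
\end{equation}
To verify it on $(\phi_1,\phi_2,\phi_3)$, put $a_i=u_1\phi_i$ and $b_i=u_2\phi_i$, and expand
\[
0=d\kappa(t,a_1,a_2,a_3)-d\kappa(b_1,t,a_2,a_3)+d\kappa(b_1,b_2,t,a_3)-d\kappa(b_1,b_2,b_3,t).
\]
The six terms containing a composite $ta_i=b_it$ cancel in pairs, two terms give $u_1^*\kappa-u_2^*\kappa$, and the other twelve give $d\kappa_t$.

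\begin{lem}\label{lem:change}
If $C=(c,\beta)\colon(K',\kappa')\to(K,\kappa)$ is a map and $c$ is an essential equivalence, then $C_*$ is an equivalence of bicategories.
\end{lem}

\begin{proof}
By (E3) and Lemma~\ref{lem:faithful}, $C_*$ is an isomorphism on each hom-category. It remains to show that every object $(u\colon Y\to K,\gamma)$ is equivalent to one in the image. By (E2), the weak fiber product $Z=Y\times_KK'$ comes with an essential equivalence $g\colon Z\to Y$, a functor $u'\colon Z\to K'$, and $t\colon ug\Rightarrow cu'$. Put
\[
\gamma'=g^*\gamma+\kappa_t-u'^*\beta .
\]
Then $d\gamma'=u'^*c^*\kappa-u'^*d\beta=u'^*\kappa'$ by \eqref{eq:prism}, and $qcu'\cong qug$ is an essential equivalence. So $(u',\gamma')$ is an object of $\Sec(K',\kappa')$, and $(g,\id_Z,(t,0))$ is a 1-morphism from $(u,\gamma)$ to $C_*(u',\gamma')=(cu',g^*\gamma+\kappa_t)$.
\end{proof}

\begin{thm}\label{thm:main}
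Let $P$ be a $G$-bundle on $X$. For every presentation $(f,\rho)$ of $P$ there is a canonical equivalence $\Triv(f,\rho^*\alpha)\simeq\Bun_\cG(X)_P$. Every object of $\Bun_\cG(X)_P$ determines an equivalence $\Gerbe_A(X)\simeq\Bun_\cG(X)_P$.
\end{thm}

\begin{proof}
Take $G\to L$ to be the identity of $G$. The map $P\to X_0$ is a surjective submersion, and \eqref{eq:arrow} has a unique solution $h$, smooth in $(\xi,p,p')$, whenever $p$ and $p'$ lie over the source and target of $\xi$. Hence $q\colon P\sq G\to X$ is an essential equivalence. By (E1), so is any $u\colon Y\to P\sq G$ for which $qu$ is one.

As in the proof of Theorem~\ref{thm:iso}, a presentation of $P$ is such a functor $u$, with $qu=f$ and $u^*\lambda_P=\rho^*\alpha$. Lemma~\ref{lem:change} and Theorem~\ref{thm:iso} give equivalences
\[
\Triv(f,\rho^*\alpha)=\Sec(Y,\rho^*\alpha)\xrightarrow{(u,0)_*}\Sec(P\sq G,\lambda_P)\cong\Bun_\cG(X)_P .
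\]
By Theorem~\ref{thm:iso}, a lift of $P$ is such a functor $u$ together with $\gamma$ satisfying $d\gamma=u^*\lambda_P$. This is a map $(u,\gamma)\colon(Y,0)\to(P\sq G,\lambda_P)$, so Lemma~\ref{lem:change} gives equivalences
\[
\Gerbe_A(X)\xleftarrow{(qu,0)_*}\Sec(Y,0)\xrightarrow{(u,\gamma)_*}\Sec(P\sq G,\lambda_P)\cong\Bun_\cG(X)_P.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:stacks}
As in \cite{BCMNP}, our cochains are refined only along essential equivalences. This can give a different result from higher sheafification. Let $X=\pt\sq\SO_3$, with the usual Lie group structure, and let $A=\Z/2$. If $Y\to X$ is an essential equivalence, its manifold of composable $n$-tuples is $Y_0^{n+1}\times\SO_3^n$. Its cochains are therefore those of the pair groupoid of $\pi_0Y_0$, and every object of $\Gerbe_A(X)$ is trivial. Maps of higher stacks $X\to B^2A$, however, are classified by $\mathrm{H}^2(B\SO_3;\Z/2)\neq0$. The proof above uses descent only for ordinary bundles.
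\end{rmk}

\section{The case of the string group}\label{sec:string}

Let $\cG=\String_n^\delta$, so that $G=\Spin_n^\delta$, $A=U(1)^\delta$ and $\alpha=\CS^\delta$, chosen normalized. Let $G\to L=\rmO_n^\delta$ be the standard homomorphism, and let $P\in\Bun_L(X)$ be the frame bundle of a flat vector bundle $V$. By definition, the bicategory of flat string structures on $V$ is $\Bun_\cG(X)_P$.

We recall the other side from \cite[Definitions 5.16 and 5.26]{BCMNP}. The Stiefel--Whitney gerbe $\SW_V\to X$ is the pullback, in differentiable stacks, of $\pt\sq G\to\pt\sq L$ along the map classifying $V$. (It is formed there in two stages, through $\pt\sq\SO_n^\delta$.) The 2-gerbe $\CS_V$ is the pullback of $\alpha$ to $\SW_V$. A \emph{trivialization of $\CS_V\to X$} is a section of $\SW_V\to X$ with a trivialization of the pullback of $\CS_V$ along it. The morphisms, left implicit there, are isomorphisms of sections together with morphisms of trivializations over them.

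\begin{thm}\label{thm:string}
The bicategory of flat string structures on $V$ is equivalent to that of trivializations of $\CS_V\to X$.
\end{thm}

\begin{proof}
Apply Definition~\ref{defn:total} to the identity of $L$. The map classifying $V$ is then $X\xleftarrow{\sim}P\sq L\to\pt\sq L$. Its right leg is a fibration of groupoids, since $l\in L$ lifts smoothly to $(\id,l)\colon p\to p\cdot l^{-1}$. The weak pullback of $\pt\sq G\to\pt\sq L$ along it is therefore equivalent to the strict pullback, which is $P\sq G$. So we may take $\SW_V=P\sq G$ and $\CS_V=\lambda_P$; by Lemma~\ref{lem:change}, the choice of model does not matter.

A section of $\SW_V\to X$ is represented by $u\colon Y\to P\sq G$ with $qu$ an essential equivalence. After refining $Y$, a trivialization along it is a cochain $\gamma$ with $d\gamma=u^*\lambda_P$. An isomorphism of sections is represented by a triple $(g_1,g_2,t)$, and the morphisms of trivializations over it are the cochains $\eta$ and $\omega$ of Example~\ref{ex:triv}. Thus the trivializations of $\CS_V\to X$ form $\Sec(P\sq G,\lambda_P)$, and Theorem~\ref{thm:iso} applies.
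\end{proof}

\begin{rmk}
With $A=0$ and $G=\SO_n^\delta$ or $\Spin_n^\delta$, the same proof identifies orientations and flat spin structures with sections of the orientation double cover and of $\SW_V$, respectively.
\end{rmk}

\appendix

\section{Proof of Proposition~\ref{prop:bicat}}\label{sec:app}

The statements of the theorems presuppose that the cells of Definition~\ref{defn:sec} form a bicategory. For $\Bun_\cG(X)$ this is checked with cochains in \cite[Appendix C]{BCMNP}. We give a formal argument; compare \cite{BPS}.

We use the following case of Pronk's construction \cite[\S2, Theorem 21]{Pronk}. Let $\cC$ be a bicategory with invertible 2-morphisms such that
\begin{enumerate}
\item[(a)] every cospan can be completed to a square commuting up to a 2-morphism;
\item[(b)] postcomposition with any 1-morphism is fully faithful on hom-categories.
\end{enumerate}
The class of all 1-morphisms then satisfies Pronk's axioms: BF1, BF2 and BF5 are automatic, BF3 is (a), and BF4 follows from (b), with (a) supplying the common refinement in its uniqueness clause. Hence there is a bicategory of fractions, in which all 1-morphisms are equivalences. Its 1-morphisms are spans in $\cC$, composed using (a). Its 2-morphisms are spans between the apexes with 2-morphisms filling the two resulting squares, up to common refinement.

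\begin{proof}[Proof of Proposition~\ref{prop:bicat}]
We take for $\cC$ a slice bicategory, namely the following part of the Grothendieck construction \cite[\S3.3]{Buckley} of $Y\mapsto\Fun(Y,K^\kappa)$. Its objects are those of $\Sec(K,\kappa)$. A 1-morphism $F\to F'$ is an essential equivalence $g\colon Y\to Y'$ with $\theta\colon F\to F'g$. A 2-morphism $(g,\theta)\Rightarrow(g',\theta')$ is $\sigma\colon g\Rightarrow g'$ with $\omega\colon F'\sigma\circ\theta\Rightarrow\theta'$. Each $\theta=(t,\eta)$ is an equivalence in $\Fun(Y,K^\kappa)$: its inverse has components $t_y^{-1}$ and the mates of the 2-cells $\eta$, which are again locally constant.

For (a), let $(g_i,\theta_i)\colon F_i\to F$ for $i=1,2$. Form $Y_1\times_YY_2$, with projections $p_i$ and $\sigma\colon g_1p_1\Rightarrow g_2p_2$. The object $F_1p_1$ completes the square, with legs
\[
(p_1,\id)\qquad\text{and}\qquad\bigl(p_2,\ (\theta_2p_2)^{-1}\circ F\sigma\circ\theta_1p_1\bigr).
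\]

For (b), let $(g,\theta)\colon F\to F'$, and let $(k_1,\theta_1)$ and $(k_2,\theta_2)$ be parallel 1-morphisms into $F$. By (E3), a 2-morphism between their composites with $(g,\theta)$ has the form $(g\sigma,\omega)$ for a unique $\sigma\colon k_1\Rightarrow k_2$. Naturality of $\theta$ gives $F'g\sigma\circ\theta k_1\cong\theta k_2\circ F\sigma$, which turns $\omega$ into a 2-morphism $\theta k_2\circ F\sigma\circ\theta_1\Rightarrow\theta k_2\circ\theta_2$. Since $\theta k_2$ is an equivalence, this comes from a unique $F\sigma\circ\theta_1\Rightarrow\theta_2$.

It remains to recognize the cells. In a span with left leg $(g_1,\theta_1)$, the equivalence $(\id,\theta_1)$ replaces the apex by $F_1g_1$ and the left leg by $(g_1,\id)$. Spans of this form are the 1-morphisms of Definition~\ref{defn:sec}, and the squares above compose them as in \eqref{eq:comp}. In a 2-morphism between two such spans, the same replacement makes the first leg $(k,\id)$. The left square then identifies the second leg with $(k',F_1\sigma_1)$, and the right square is the pair $(\sigma_2,\omega)$. Making this replacement also in common refinements gives the stated identification of tuples. So $\Sec(K,\kappa)$ is the locally full sub-bicategory of the bicategory of fractions on these spans, and is equivalent to it.
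\end{proof}

\end{document}
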